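\documentclass[12pt]{article}

\title{Prescribing speed and entropy with actions of the lamplighter group.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\ev}{{\mathbf E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Amir's theorem that the speed and the entropy of a random walk on a group can be prescribed simultaneously, up to constant factors. The groups are solvable of derived length at most $3$, and come from an action of $\Z_2\wr\Z$ which records the lamps along a sparse set of integers. The only facts about random walks that we use are the reflection principle and Doob's inequality for simple random walk on $\Z$.
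\end{abstract}

\section{Introduction.}\label{s:intro}

Consider a group with a fixed finite generating set and word length $|\cdot|$. All random walks $X_n$ in this note start at the identity, and have a symmetric step distribution whose support is finite and generates the group. Two basic measures of how such a walk spreads are
\begin{enumerate}
\item its \textbf{speed}, or rate of escape, $\ev|X_n|$;
\item its \textbf{entropy} $H(X_n)=-\sum_x\pr(X_n=x)\log\pr(X_n=x)$.
\end{enumerate}
The notation $f\preceq g$ means that $f(n)\le Cg(n)$ for all integers $n\ge1$, and $f\asymp g$ means that $f\preceq g\preceq f$. Every walk satisfies $H(X_n)\preceq\ev|X_n|\preceq\sqrt{n(H(X_n)+1)}$ (see \cite{E2}). Amir \cite{Am} asked which pairs of functions occur. He showed that for regular functions between $n^{3/4}$ and $n^\gamma$, $\gamma<1$, these inequalities are the only obstruction, up to a logarithm.

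Call $g:[1,\infty)\to(0,\infty)$ \textbf{$(\alpha,\gamma)$-regular} if $g(1)=1$ and
$$c^\alpha g(u)\le g(cu)\le c^\gamma g(u)\qquad\text{for all real }c,u\ge1 .$$
Our aim is an elementary proof of Amir's theorem, in the following form.

\begin{theorem}\label{t:main}
Let $\gamma\in[3/4,1)$ and $A\ge1$. Suppose that $f$ is $(3/4,\gamma)$-regular, that $h$ is $(1/2,\gamma)$-regular, and that for all integers $n\ge1$
$$h(n)\le Af(n),\qquad f(n)\le A\sqrt{\frac{nh(n)}{\log(n+1)}}.$$
Then some $4$-generated group $\Gamma$, solvable of derived length at most $3$, carries a random walk with
$$\ev|X_n|\asymp f(n),\qquad H(X_n)\asymp h(n).$$
The implied constants depend only on $\gamma$ and $A$.
\end{theorem}

This contains Theorem 1 of \cite{Am}, in which $h$ is required to be $(3/4,\gamma)$-regular and $A$ depends only on $\gamma$.

Let us recall the earlier constructions. Erschler \cite{E1} obtained the speeds $n^{1-2^{-k}}$ from iterated wreath products. Bartholdi and Erschler \cite{BE} studied the growth of permutational wreath products through inverted orbits. Such products, taken over groups acting on rooted trees, were used to prescribe entropy by Brieussel \cite{Br}, and to prescribe either speed or entropy up to constants by Amir and Vir\'ag \cite{AV}. Two works treat the joint problem.
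\begin{enumerate}
\item Amir \cite{Am} takes the product of two groups built from the piecewise mother groups of \cite{AV}. His proof rests on the analysis in \cite{AV}: resistance and return time estimates for a birth-and-death chain, entropy bounds for the mother groups and their inverted orbits, and the Varopoulos--Carne inequality.
\item Brieussel and Zheng \cite{BZ} use diagonal products of infinitely many wreath products, analysed through multi-scale metric estimates and traverse times. They reach all admissible pairs of exponents in $[1/2,1]$, a wider range than that of Theorem \ref{t:main}. For speed above $n^{3/4}$ with small entropy, their joint result again appeals to \cite{AV}.
\end{enumerate}

We keep the outline of \cite{AV,Am}. Integer lamps provide the speed, finite lamps provide the entropy, and two extreme examples are combined at the end. The simplification comes from the base group, which here is always the lamplighter group $\Z_2\wr\Z$. Only its action varies, through a set $D$ of integers read directly from the prescribed function. The return probability of this action is bounded by one application of the reflection principle (Lemma \ref{l:return}). The inverted orbit lies in a set determined by the maximal displacement of a walk on $\Z$, and a short explicit word visits all of that set (Lemma \ref{l:cover} and Corollary \ref{c:length}). The rest is counting and H\"older's inequality.

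No novelty is claimed for the action itself. Wreath products of graphs whose lamps vary from site to site go back to Erschler \cite{E3}, and lamplighter actions of almost arbitrary growth appear in Le Boudec and Matte Bon \cite{LM}. The contribution here is the use of such actions to prescribe speed and entropy.

\section{Sparse lamplighter actions and their wreath products.}\label{s:groups}

In Sections \ref{s:groups}--\ref{s:extremes} we fix $\gamma\in[1/2,1)$ and a $(1/2,\gamma)$-regular function $g$. Implied constants in these sections depend only on $\gamma$. Regularity gives $\sqrt u\le g(u)\le u$. Since $g(u)$ is non-decreasing and $g(u)/u$ is non-increasing, we also have
\begin{equation}\label{e:compare}
g(u)\le(1+u/v)\,g(v)\qquad\text{for all }u,v\ge1 .
\end{equation}

\subsection{The action.}

For integers $m\ge1$ put $k(m)=\lfloor\log_2(g(m^2)/m)\rfloor$. When $m$ increases by one, $g(m^2)/m$ is multiplied by a factor between $1$ and $(m+1)/m\le2$. So $k$ starts at $k(1)=0$ and has increments $0$ or $1$. Let
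$$D=\{m\ge1:\ k(m+1)>k(m)\}.$$
Then
\begin{equation}\label{e:D}
|D\cap[0,m)|=k(m),\qquad \tfrac12\,g(m^2)\le m2^{k(m)}\le g(m^2).
\end{equation}
For example, $g(u)=u^{3/4}$ gives $D=\{4^j-1:j\ge1\}$.

The \textbf{lamplighter group} $B=\Z_2\wr\Z$ consists of the pairs $(\eta,x)$, where $\eta:\Z\to\Z_2$ has finite support and $x\in\Z$, with
$$(\eta,x)(\eta',x')=(\eta+\eta'(\cdot-x),\,x+x').$$
It is generated by $t=(0,1)$ and $a=(\delta_0,0)$. Right multiplication by $t$ moves the cursor $x$ one step, and right multiplication by $a$ flips $\eta(x)$.

Let $S$ be the set of pairs $(w,y)$, where $w:D\to\Z_2$ has finite support and $y\in\Z$. Substitution in the product rule shows that
$$(\eta,x).(w,y)=\bigl(w+\eta(x+y+\cdot)|_D,\ x+y\bigr)$$
defines a left action of $B$ on $S$. For the root $o=(0,0)$ we get
\begin{equation}\label{e:orbit}
(\eta,x).o=\bigl(\eta(x+\cdot)|_D,\ x\bigr).
\end{equation}
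Thus $(\eta,x).o$ records the cursor $x$ and the values of $\eta$ on $x+D$. In particular the action is transitive.

Let $Y_n=(\eta_n,x_n)=G_1\cdots G_n$, where the $G_i$ are independent copies of $a^{\epsilon}t^{\zeta}a^{\epsilon'}$, with $\epsilon,\epsilon'\in\{0,1\}$ and $\zeta\in\{-1,1\}$ independent and uniform. Then $x_n$ is simple random walk on $\Z$. For $n\ge1$, given $x_0,\dots,x_n$, the values of $\eta_n$ at the visited sites are independent and uniform, and its other values are $0$.

\subsection{The wreath products.}

Let $\Lambda$ be $\Z$ or $\Z_3$. We represent the elements of $\Z_3$ by $-1,0,1$, so that one step distribution serves for both. Write $\Lambda^{(S)}$ for the group of finitely supported functions $\phi:S\to\Lambda$, and put $\|\phi\|=\sum_s|\phi(s)|$. The \textbf{permutational wreath product} $\Lambda\wr_SB=\Lambda^{(S)}\rtimes B$ has the product
$$(\phi,b)(\phi',b')=(\phi+b.\phi',\,bb'),\qquad (b.\phi')(s)=\phi'(b^{-1}.s).$$
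We identify $b\in B$ with $(0,b)$ and set $\sigma=(\delta_o,id)$. Right multiplication by $a$ or $t$ does not change $\phi$, while
\begin{equation}\label{e:switch}
(\phi,b)\,\sigma=(\phi+\delta_{b.o},\,b).
\end{equation}
So $a,t,\sigma$ generate the group, and the corresponding word length satisfies
\begin{equation}\label{e:lower}
|(\phi,b)|\ge\|\phi\| .
\end{equation}

We use the \textbf{switch-walk-switch} random walk
$$X_n=(\phi_n,Y_n)=\prod_{i=1}^n\sigma^{\xi_i}G_i\,\sigma^{\xi_i'},$$
where the $\xi_i,\xi_i'$ are uniform in $\{-1,0,1\}$, independent of each other and of the $G_i$. Its step distribution is symmetric, and its support generates since it contains $t$, $at$ and $\sigma t$.

By \eqref{e:switch}, step $i$ adds $\xi_i$ at the point $Y_{i-1}.o$ and $\xi_i'$ at the point $Y_i.o$. Let $Q_n(s)$ be the number of these additions made at $s$ during the first $n$ steps, so that $\sum_sQ_n(s)=2n$. For $n\ge1$ the support of $Q_n$ is
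$$R_n=\{Y_0.o,\dots,Y_n.o\}.$$
(In the right-action notation of \cite{BE,AV}, this is the inverted orbit.) Given the path $Y=(Y_0,\dots,Y_n)$, the values $\phi_n(s)$ are independent, and $\phi_n(s)$ is the sum in $\Lambda$ of $Q_n(s)$ independent uniform elements of $\{-1,0,1\}$.

\section{Bounds on returns and on word length.}\label{s:bounds}

The lower bounds on speed and entropy will come from the following estimate.

\begin{lemma}\label{l:return}
For all $n\ge1$ we have $\pr(Y_n.o=o)\le16/g(n)$.
\end{lemma}

\begin{proof}
By \eqref{e:orbit}, $Y_n.o=o$ exactly when $x_n=0$ and $\eta_n$ vanishes on $D$. We may therefore assume that $n$ is even. Put $p(j)=\pr(x_n=j)$. For $m\ge1$, let $E_m$ be the event that $x_n=0$ and $\max_{i\le n}x_i=m-1$. The reflection principle and the binomial formula for $p$ give
$$\pr(E_m)=p(2m-2)-p(2m)=\frac{2m-1}{n/2+m}\,p(2m-2)\le\frac{4m}{n}\,p(2m-2).$$
On $E_m$ the cursor has visited exactly $k(m)$ points of $D$. Hence, by \eqref{e:D} and \eqref{e:compare}, the conditional probability that $\eta_n$ vanishes on $D$ is
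$$2^{-k(m)}\le\frac{2m}{g(m^2)}\le\frac{2(n+m^2)}{m\,g(n)} .$$
Multiplying and summing over $m$,
$$\pr(Y_n.o=o)\le\frac{8}{n\,g(n)}\sum_{m\ge1}(n+m^2)\,p(2m-2).$$
The last sum is at most $n+\ev(x_n/2+1)^2=5n/4+1\le2n$.
\end{proof}

\begin{corollary}\label{c:second}
$\ev\sum_sQ_n(s)^2\preceq n^2/g(n)$.
\end{corollary}

\begin{proof}
We have $Q_n(s)\le2\,|\{0\le i\le n:Y_i.o=s\}|$. For $i\le j$ the element $Y_i^{-1}Y_j$ has the law of $Y_{j-i}$, so
$$\ev\sum_sQ_n(s)^2\le4\sum_{i,j=0}^n\pr(Y_i.o=Y_j.o)\le8(n+1)\Bigl(1+\sum_{i=1}^n\frac{16}{g(i)}\Bigr).$$
Now $1\le n/g(n)$, and regularity gives
$$\sum_{i=1}^n\frac1{g(i)}\le\frac1{g(n)}\sum_{i=1}^n\Bigl(\frac ni\Bigr)^\gamma\le\frac{n}{(1-\gamma)g(n)} .$$
The claim follows.
\end{proof}

We turn to the upper bounds. For an integer $r\ge1$ define
$$B_r=\{(\eta,x)\in B:\ \supp\eta\subset[-r,r],\ |x|\le r\},$$
$$S_r=\{b.o:b\in B_r\},\qquad N(r)=g\bigl((2r+1)^2\bigr).$$
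For each position of the cursor, at most $2^{k(2r+1)}$ points of $S_r$ occur. The next lemma says that one list of that many configurations produces them for all positions at once. Its proof is a greedy choice of vectors, as in the Gilbert--Varshamov bound for linear codes.

\begin{lemma}\label{l:cover}
Let $I=\{-r,\dots,r\}$ and $k=k(2r+1)$. There is a set $W$ of at most $2^k$ configurations, all supported in $I$, such that
$$S_r=\{(\eta,x).o:\ \eta\in W,\ x\in I\}.$$
\end{lemma}

\begin{proof}
Let $d_1<\dots<d_k$ be the elements of $D\cap[0,2r]$. Choose vectors $v_y\in\Z_2^k$ for $y\in I$, from left to right, subject to
$$v_y\notin\operatorname{span}\{v_{x+d_1},\dots,v_{x+d_{j-1}}\}\qquad\text{whenever $y=x+d_j$ with $x\in I$.}$$
For a given $y$ there is at most one condition for each $j$, and it involves only vectors already chosen. Together these conditions exclude at most $\sum_{j=1}^k2^{j-1}<2^k$ vectors, so the choice is possible. By construction, for every $x\in I$ the vectors $v_y$ with $y\in(x+D)\cap I$ are linearly independent.

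For each linear map $\ell:\Z_2^k\to\Z_2$, let $\eta^\ell(y)=\ell(v_y)$ for $y\in I$ and $\eta^\ell(y)=0$ otherwise. Let $W$ be the set of these configurations. Given $(\eta,x)\in B_r$, linear independence provides an $\ell$ with $\eta^\ell=\eta$ on $(x+D)\cap I$. Both configurations vanish outside $I$, so $(\eta^\ell,x).o=(\eta,x).o$ by \eqref{e:orbit}.
\end{proof}

\begin{corollary}\label{c:length}
We have $|S_r|\le N(r)$. If $b\in B_r$ and $\supp\phi\subset S_r$, then
$$|(\phi,b)|\le\|\phi\|+12N(r).$$
\end{corollary}

\begin{proof}
Put $m=2r+1$. Lemma \ref{l:cover} and \eqref{e:D} give $|S_r|\le m|W|\le N(r)$.

For $\eta$ supported in $I$, let $\omega_\eta$ be the word in $a,t^{\pm1}$ which takes the cursor to $-r$, then to $r$ while writing $\eta$, and then back to $-r$. Its length is at most $7r+1\le4m$, and each $(\eta,x)$ with $x\in I$ is represented by one of its prefixes. In particular $b$ is represented by a word of length at most $4m$.

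Concatenate the words $\omega_\eta\omega_\eta^{-1}$ for $\eta\in W$, and append the word for $b$. The result represents $b$ and has length at most $8m|W|+4m\le12N(r)$. By Lemma \ref{l:cover}, for each $s\in S_r$ it has a prefix which sends $o$ to $s$. For each $s$, insert $\sigma^{\phi(s)}$ after one such prefix. By \eqref{e:switch} the new word represents $(\phi,b)$.
\end{proof}

\section{The two extreme examples.}\label{s:extremes}

\begin{theorem}\label{t:extremes}
Let $g$ be $(1/2,\gamma)$-regular with $\gamma<1$. The following hold with constants depending only on $\gamma$.
\begin{enumerate}
\item On $\Z\wr_SB$ we have $\ev|X_n|\asymp\sqrt{ng(n)}$ and $H(X_n)\preceq g(n)\log(n+1)$.
\item On $\Z_3\wr_SB$ we have $\ev|X_n|\asymp H(X_n)\asymp g(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with estimates common to both cases. Let $M=\max_{i\le n}|x_i|$, so that $1\le M\le n$. Doob's $L^2$ maximal inequality says that $\ev M^2\le4\,\ev x_n^2=4n$. Since $2M+1\le3M$, \eqref{e:compare} gives
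\begin{equation}\label{e:N}
\ev N(M)\le(1+9\,\ev M^2/n)\,g(n)\le37g(n).
\end{equation}
All of $Y_0,\dots,Y_n$ lie in $B_M$, so $\supp\phi_n\subset R_n\subset S_M$. In particular $\ev|R_n|\le37g(n)$. On the other hand, the Cauchy--Schwarz inequality gives
$$(2n)^2=\Bigl(\ev\sum_{s\in R_n}Q_n(s)\Bigr)^2\le\ev|R_n|\cdot\ev\sum_sQ_n(s)^2 .$$
With Corollary \ref{c:second} we obtain
\begin{equation}\label{e:range}
\ev|R_n|\asymp g(n).
\end{equation}
By \eqref{e:lower}, Corollary \ref{c:length} and \eqref{e:N},
\begin{equation}\label{e:speed}
\ev\|\phi_n\|\le\ev|X_n|\preceq\ev\|\phi_n\|+g(n).
\end{equation}

Each $\phi_n(s)$ takes at most $q$ values, where $q=4n+1$ if $\Lambda=\Z$ and $q=3$ if $\Lambda=\Z_3$. Also $|B_r|=(2r+1)2^{2r+1}\le4^{N(r)}$, because $N(r)\ge2r+1$. So, given $M=r$, the element $X_n$ takes at most $|B_r|\,q^{|S_r|}\le(4q)^{N(r)}$ values. Hence
\begin{equation}\label{e:entropy}
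H(X_n)\le H(M)+H(X_n\mid M)\le\log n+37g(n)\log(4q).
\end{equation}
As $\log n\le\sqrt n\le g(n)$, this proves the upper bound on entropy in both clauses.

\medskip\noindent\emph{Clause 1: $\Lambda=\Z$.}
Given $Y$, the integer $\phi_n(s)$ is a sum of $Q_n(s)$ independent centred variables, each bounded by $1$ and of variance $2/3$. Its conditional second moment is $\frac23Q_n(s)$, and its conditional fourth moment is at most $3Q_n(s)^2$. Put $\mu_j=\ev\sum_s|\phi_n(s)|^j$. Then $\mu_1=\ev\|\phi_n\|$ and, using Corollary \ref{c:second},
$$\mu_2=4n/3,\qquad\mu_4\preceq n^2/g(n).$$
The Cauchy--Schwarz and H\"older inequalities give
$$\mu_1^2\le\mu_2\,\ev|R_n|,\qquad\mu_2^3\le\mu_1^2\,\mu_4 .$$
By \eqref{e:range} the first yields $\mu_1^2\preceq ng(n)$, and the second yields $\mu_1^2\succeq ng(n)$. Since $g(n)\le\sqrt{ng(n)}$, \eqref{e:speed} shows that $\ev|X_n|\asymp\sqrt{ng(n)}$.

\medskip\noindent\emph{Clause 2: $\Lambda=\Z_3$.}
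Given $Y$, the values $\phi_n(s)$ for $s\in R_n$ are independent and uniform in $\Z_3$, and the other values are $0$. Therefore
$$\ev\|\phi_n\|=\tfrac23\,\ev|R_n|,\qquad H(X_n)\ge H(X_n\mid Y)=\ev|R_n|\log3 .$$
The remaining claims follow from \eqref{e:range} and \eqref{e:speed}.
\end{proof}

\section{Proof of Theorem \ref{t:main}.}\label{s:proof}

We combine the two examples as in \cite{Am}, except that they share the base group $B$.

\begin{proof}
The functions $g'(u)=f(u)^2/u$ and $g''(u)=h(u)$ are both $(1/2,\gamma)$-regular, since $2\gamma-1\le\gamma$. Let $S'$ and $S''$ be the corresponding $B$-sets, and put
$$\Gamma=\bigl(\Z^{(S')}\oplus\Z_3^{(S'')}\bigr)\rtimes B .$$
This group is generated by $a$, $t$ and the two commuting switches $\sigma',\sigma''$ at the roots of $S',S''$. Its derived length is at most $3$, because $B$ is metabelian.

Let $X_n$ be the random walk whose $i$-th step is $L_iG_iL_i'$. Here the $L_i,L_i'$ are uniform among the nine elements $(\sigma')^{j}(\sigma'')^{l}$ with $j,l\in\{-1,0,1\}$, and all choices are independent. The step distribution is symmetric, and its support generates since it contains $t,at,\sigma't$ and $\sigma''t$.

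Write $X_n=(\phi_n',\phi_n'',Y_n)$. Its projections $X_n'=(\phi_n',Y_n)$ and $X_n''=(\phi_n'',Y_n)$ are the switch-walk-switch walks on $\Z\wr_{S'}B$ and $\Z_3\wr_{S''}B$. Theorem \ref{t:extremes} and the assumed inequalities between $f$ and $h$ give
\begin{align*}
\ev|X_n'|&\asymp f(n), & H(X_n')&\preceq\frac{f(n)^2}{n}\log(n+1)\preceq h(n),\\
\ev|X_n''|&\asymp h(n)\preceq f(n), & H(X_n'')&\asymp h(n).
\end{align*}

The two projections, and the further projection to $B$, are homomorphisms sending each generator to a generator or to the identity. So they do not increase word length. Together with the identity
$$(\phi',\phi'',b)=(\phi',0,b)\,(0,0,b)^{-1}\,(0,\phi'',b),$$
this shows that
$$|X_n'|\le|X_n|\le2|X_n'|+|X_n''| .$$
Finally, $X_n$ and the pair $(X_n',X_n'')$ determine each other, so
$$H(X_n'')\le H(X_n)\le H(X_n')+H(X_n'').$$
Thus $\ev|X_n|\asymp f(n)$ and $H(X_n)\asymp h(n)$, with constants depending only on $\gamma$ and $A$.
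\end{proof}

\section{Remarks and a question.}\label{s:open}

The assumption $\gamma<1$ was used only once, to sum the return probabilities in Corollary \ref{c:second}. Speeds close to linear are covered by \cite{BZ}, but not by the argument given here.

Clause 2 of Theorem \ref{t:extremes} realizes the speed $n^\beta$ for every $\beta\in[1/2,1)$. It therefore also gives a short proof that all these speed exponents occur, as conjectured in \cite{AV} and first proved in \cite{BZ}. Below $n^{3/4}$, however, our examples have entropy comparable to their speed. Examples with smaller entropy in that range are obtained in \cite{BZ} from diagonal products with dihedral lamps.

\begin{question}
For $1/2<\beta<3/4$, is there an equally elementary construction of a random walk with $\ev|X_n|\asymp n^\beta$ and $H(X_n)=n^{1/2+o(1)}$?
\end{question}

\end{document}
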